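# All-order photonic corrections to the dilepton edge in the decay of the next-to-lightest neutralino

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dilepton invariant mass distribution of the cascade $\tilde\chi_2^0\to\tilde l^\pm l^\mp\to\tilde\chi_1^0l^-l^+$ near its endpoint, to all orders in real and virtual photons. The calculation is performed at leading power in the slepton width, for any ratio of this width to the distance from the endpoint. It includes the interference between radiation from slepton production and from slepton decay. The line shape, previously known at one-loop level, reduces to one-dimensional integrals of elementary functions and is manifestly positive. We derive a sharp all-order bound on the interference. For electrons and muons at the benchmark point SPS1a, it shows that an elementary formula reproduces the all-order shape to 0.74 percent. Away from the endpoint we give the one-loop distribution in closed form. At SPS1a, terms beyond one loop raise the dimuon distribution at the endpoint by about 6 percent.

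## 1 Introduction

In supersymmetric models with conserved $R$-parity, every decay chain ends in an invisible particle, so that masses have to be inferred from kinematic endpoints. The standard example is

$$\tilde\chi_2^0(P)\to l(p_1)\,\tilde l(Q)\to l(p_1)\,l(p_2)\,\tilde\chi_1^0(q).$$

Let $m_2$, $m$ and $m_1$ be the masses of $\tilde\chi_2^0$, $\tilde l$ and $\tilde\chi_1^0$. The distribution of $M^2=(p_1+p_2)^2$ has an edge at

$$M_e^2=\frac{D_1D_2}{m^2},\qquad D_1=m_2^2-m^2,\quad D_2=m^2-m_1^2. \tag{1}$$

Drees, Hollik and Xu [1] computed the complete one-loop corrections to this decay in the MSSM, integrating the hard photon contribution numerically. For the parameter set SPS1a (Table 1) they found that photon emission moves the peak of the distribution by several GeV. This is far more than the accuracy of 0.1% with which the edge might be measured. The correction at the edge is large because it contains the product of a collinear logarithm and the logarithm of the slepton width $\Gamma_{\tilde l}$. Higher orders are therefore needed in the very region that determines the masses.

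| particle | $\tilde\chi_2^0$ | $\tilde\chi_1^0$ | $\tilde e_1,\ \tilde\mu_1$ | $\tilde\tau_1$ |
|---|---|---|---|---|
| mass [GeV] | 176.6 | 96.2 | 142.7 | 133.0 |

*Table 1: SPS1a masses, from Ref. [1].*

The tree-level smearing of the edge by the width was studied in Ref. [2]. Gluon radiation in on-shell squark decays, including endpoint resummation, was treated in Refs. [3,4]. The closest work is that of Beneke, Jenniches, Mück and Ubiali [5]. They factorized the finite-width edge of a gluino cascade in terms of Wilson lines attached to two separated vertices. They evaluated it at next-to-leading order and left the resummation of the width logarithms open.

Soft-photon exponentiation [6] was extended to neutral resonances in Refs. [7,8], and to charged ones, at the amplitude level, in Refs. [9,10]. Two-loop virtual corrections for a single resonance were recently obtained in Ref. [11]. We are not aware of a calculation of a cascade edge with finite width beyond one loop.

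In this paper we perform that calculation for the photonic corrections to the dilepton edge. Two properties make it possible. All hard momenta are collinear at the edge, so that the interference term is isotropic in the slepton rest frame. This term is also scale invariant, so that the Fourier integral which imposes the measurement can be done exactly. The main results are the line shape (17) and the bound (26).

The approximations are specified in Sec. 2, and Sec. 3 contains the tree-level kinematics. The photonic corrections are calculated in Sec. 4, first with finite width and then in the single-pole approximation. The interference is bounded in Sec. 5. Numerical values follow in Sec. 6 and conclusions in Sec. 7.

## 2 Framework of the calculation

We write $F(y)$ for the distribution in $y=M^2/M_e^2$, normalized to unit area, and define

$$\delta=y-1,\qquad g=\frac{\Gamma_{\tilde l}}{m},\qquad r_1=\frac{m^2}{D_1},\qquad r_2=\frac{m_1^2}{D_2},$$
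$$\gamma=r_1-r_2,\qquad d=|\gamma|,\qquad r=r_1+r_2. \tag{2}$$

The slepton mass and width are those of the complex pole. We make three approximations.

1. **Leading power.** Near the edge, $g$ and $|\delta|$ are both counted as $O(\lambda)$ with $\lambda\ll1$. Their ratio is arbitrary, and terms of relative order $\lambda$ are dropped. The mass ratios are fixed, with $m_1>0$ and $m^2\neq m_1m_2$, i.e. $d\neq0$. At the edge $(p_1+q)^2=m_1^2m_2^2/m^2\neq m^2$, so the two charge-conjugate chains do not interfere at this order.

2. **Photonic corrections.** We omit the emission of lepton pairs and closed charged loops attached to soft photons. These form a separate gauge-invariant class that starts at $O(\alpha^2)$.

3. **Light leptons.** The lepton mass $m_l$ is kept only in logarithms. If $m_l^2/M_e^2$ is not small compared with $\lambda$, then $M_e$ is understood as the endpoint for massive leptons.

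Our input is the hard–soft factorization of resonant amplitudes [5,9,12]. At leading power, the amplitude is a product of hard production and decay coefficients with a soft amplitude. The coefficients depend neither on the slepton off-shellness nor on the soft momenta. In the soft amplitude, photons couple eikonally to the leptons and the slepton. The slepton propagator is $i/(\omega+ig/2)$, where $\omega$ is the residual energy in units of $m$.

All loops of heavy MSSM particles enter through the masses, the width and the hard coefficients. They determine the integrated partial width, which can be taken from Ref. [1]. Leptons are not recombined with photons until Sec. 4.3.

## 3 Tree-level calculation and kinematics

Let $K$ be the total photon momentum, $S=(P-K)^2$ and $s=(p_2+q)^2=m^2(1+2\omega)$. The three-body phase space is flat in $s$ and $M^2$, with the boundary $M^2\le(S-s)(s-m_1^2)/s$. To first order in $K$ and $\omega$, this boundary reads

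$$\delta\le-\mathsf a\cdot K-2\gamma\omega,\qquad \mathsf a^\mu=\frac{2P^\mu}{D_1}. \tag{3}$$

For $K=0$ we recover the known smeared edge [2,5],

$$F_{\rm tree}=\frac g{2\pi}\int d\omega\,\frac{\Theta(-\delta-2\gamma\omega)}{\omega^2+g^2/4}=\frac1\pi\arg(\delta+igd). \tag{4}$$

Hard photons do not contribute at the edge at leading power. To see this, let the slepton be on shell, and let $K_1$ and $K_2$ be the momenta radiated in its production and decay. With $x_i=2p_i\cdot Q/D_i$, and $\theta_{12}$ the angle between the leptons in the slepton rest frame,

$$y=x_1x_2w,\qquad w=\tfrac12(1-\cos\theta_{12}),$$
$$1-x_1=\frac{m_2^2-(P-K_1)^2}{D_1},\qquad 1-x_2=\frac{(q+K_2)^2-m_1^2}{D_2}. \tag{5}$$

All three factors of $y$ are at most one. Since $P$ and $q$ are timelike, $1-y=O(\lambda)$ forces every photon to be soft and the leptons to be back to back. This differs from the hadronic mass of Ref. [5], which includes the radiation and receives a hard contribution at the edge.

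In the slepton rest frame, take a photon with energy $km$ at an angle $\theta$ to lepton 1. From $P=p_1+Q$, its contribution to $\mathsf a\cdot K$ is $ka$, where

$$a=c+\gamma,\qquad b\equiv a-2\gamma=c-\gamma,\qquad c=r+1-\cos\theta. \tag{6}$$

Note that $c\ge r>d$.

## 4 Photonic corrections to $\tilde\chi_2^0\to\tilde\chi_1^0l^-l^+$

### 4.1 All-order calculation with finite width

#### 4.1.1 Virtual and real soft photons

Consider $n$ real or virtual photons attached in sequence to the slepton, with outgoing energies $k_1,\dots,k_n$. Let $K'$ be the photon energy leaving lepton 2. The slepton propagators combine to

$$\prod_{j=0}^n\frac{i}{\omega+K'+\sum_{l>j}k_l+ig/2}=\int_0^\infty\! d\sigma\,e^{i(\omega+K'+ig/2)\sigma}\!\!\int\limits_{0<\sigma_1<\dots<\sigma_n<\sigma}\!\!\prod_l d\sigma_l\,e^{ik_l\sigma_l}.$$

The sum over the orderings of the photons removes the ordering of the $\sigma_l$. The same happens on the lepton lines. The sum of all soft diagrams is therefore the photon state

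$$|\Psi(\omega)\rangle=\int_0^\infty d\sigma\,e^{(i\omega-g/2)\sigma}|\sigma\rangle. \tag{7}$$

Here $|\sigma\rangle$ is the state radiated by a classical current in which lepton 1 leaves the origin, while the slepton stays at rest for a time $\sigma$ and then turns into lepton 2.

Such a state is coherent [13]. With $v_i$ the lepton velocities, its one-photon amplitude is proportional to $(j_1+e^{ik\sigma}j_2)/k$, where

$$j_1=\frac{v_1\sin\theta}{1-v_1\cos\theta},\qquad j_2=\frac{v_2\sin\theta}{1+v_2\cos\theta}.$$

The measure for products of the $j_i$ is $\frac{\alpha}{2\pi}\frac{dk}{k}\,d\cos\theta$. For $m_l\to0$,

$$j_1j_2=1,\qquad \beta_i\equiv\frac\alpha{2\pi}\int d\cos\theta\,j_i^2=\frac\alpha\pi(L_i-2),\qquad L_i=\ln\frac{D_i^2}{m^2m_l^2}.$$

The sum of the two exponents is

$$\beta=\beta_1+\beta_2=\frac{2\alpha}\pi(L-2),\qquad L=\ln\frac{M_e^2}{m_l^2}. \tag{8}$$

The state also carries a phase $\Phi_\sigma$, the action of the current with the kernel $\delta(x^2)/4\pi$. The self-interaction of each timelike world line is local. It only renormalizes masses and vertices.

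The mutual term is the Coulomb phase $\alpha\int dT/R$, where $T$ and $R$ are the time and the distance of the other charge in the rest frame of lepton 1. This distance grows with speed $v_1$ until the slepton decays, at $R\propto\sigma$. Afterwards it grows with the relative speed $v_{12}$ of the leptons. Hence

$$\Phi_\sigma=\alpha\left(v_1^{-1}-v_{12}^{-1}\right)\ln\sigma+{\rm const},$$

which is independent of $\sigma$ for $m_l\to0$ and drops out.

By (3), the distribution is a hard factor times

$$\frac g{2\pi}\int d\omega\,\langle\Psi(\omega)|\,\Theta(-\delta-\mathsf a\cdot K-2\gamma\omega)\,|\Psi(\omega)\rangle.$$

We insert $\Theta(x)=\int\frac{dt}{2\pi}\,e^{itx}/(it+0)$ and call $\sigma'$ the decay time in the conjugate amplitude. The $\omega$ integral then sets

$$\sigma-\sigma'=2\gamma t. \tag{9}$$

Using (9) in the $j_2^2$ term, the overlap of the two coherent states is

$$\begin{aligned}\ln\langle\sigma'|e^{-it\,\mathsf a\cdot K}|\sigma\rangle=\frac\alpha{2\pi}\int d\cos\theta\int\frac{dk}k\Big\{&j_1^2\,(e^{-itak}-1)+j_2^2\,(e^{-itbk}-1)\\&+e^{ik(\sigma-ta)}+e^{-ik(\sigma'+ta)}-\cos k\sigma-\cos k\sigma'\Big\}.\end{aligned} \tag{10}$$

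This expression is infrared finite. The first line gives $-\beta\ln(it+0)$ plus an ultraviolet-divergent constant, which renormalizes the hard factor. We call the resulting finite factor $H$; it is independent of $g$ and $\delta$.

The second line is the real and virtual interference. We use

$$\int_0^\infty\frac{dk}k\,(e^{ikx}-\cos k\sigma)=\ln\sigma-\ln(-ix+0),$$

and find that its $k$ integral equals

$$-\ln\frac{(\sigma-ta+i0)(\sigma'+ta-i0)}{\sigma\sigma'}.$$

Now put $\sigma=t(z+\gamma)$ and $\sigma'=t(z-\gamma)$, which solves (9). Both times are positive for $z\,{\rm sgn}\,t>d$. By (6), $\sigma-ta=t(z-c)$ and $\sigma'+ta=t(z+c)$, so that $t$ cancels. For either sign of $t$, the interference exponentiates to $G(z+i0)$, where

$$G(z)=\exp\left[-\frac\alpha{2\pi}\int_r^{r+2}dc\,\ln\frac{c^2-z^2}{d^2-z^2}\right]. \tag{11}$$

This function is elementary. With $\Lambda(c)=(c+z)\ln(c+z)+(c-z)\ln(c-z)$,

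$$G(z)=(d^2-z^2)^{\alpha/\pi}\exp\left\{-\frac\alpha{2\pi}\big[\Lambda(r+2)-\Lambda(r)-4\big]\right\}. \tag{12}$$

The logarithm in (11) equals $\int_{d^2}^{c^2}d\eta/(\eta-z^2)$. This shows that:

- $G$ is even, bounded, and analytic away from the real intervals $d\le|z|\le r+2$;
- $G=1+O(z^{-2})$ at infinity;
- $G$ increases monotonically from 0 to 1 as $z^2$ decreases from $d^2$ to $-\infty$.

Collecting the factors, we obtain

$$F=H\int\frac{dt}{2\pi}\,\frac{e^{-it\delta}\,U(t)}{(it+0)^{1+\beta}},\qquad U(t)=g|t|\!\!\int\limits_{z\,{\rm sgn}\,t>d}\!\!dz\,e^{-gtz}\,G(z+i0). \tag{13}$$

#### 4.1.2 The line shape

We treat $\beta$ as a parameter independent of $G$. The function $U$ decays exponentially, and $U(t)=1+O(|t|)$ near $t=0$. Hence (13) is analytic for ${\rm Re}\,\beta<1$.

For $-1<\beta<0$ the double integral converges absolutely, and the $t$ integral is a Gamma function:

$$F=-\frac{H\,\Gamma(1-\beta)\,g}{2\pi}\int_{|z|>d}dz\,G(z+i0)\,(\delta-igz)^{\beta-1}. \tag{14}$$

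The power has a cut running down the imaginary axis from $z_0=-i\delta/g$. Closing the contour in the upper half plane gives

$$F=\frac{C\,\beta g}{2\sin\pi\beta}\int_{\mathcal C}dz\,G(z)\,(\delta-igz)^{\beta-1},\qquad C=\frac H{\Gamma(1+\beta)}. \tag{15}$$

The path $\mathcal C$ runs from $-d$ to $d$ in the upper half plane and passes above $z_0$. It has finite length, so (15) continues to the physical range $0<\beta<1$.

We now contract $\mathcal C$ onto the real axis and, for $\delta<0$, onto both sides of the cut $z=i\xi$. The two sides together give a factor $2\sin\pi\beta$, so that

$$\frac FC=\frac{\beta g}{\sin\pi\beta}\int_0^d dz\,G(z)\,{\rm Re}\,(\delta+igz)^{\beta-1}+\Theta(-\delta)\,\beta g\int_0^{|\delta|/g}d\xi\,G(i\xi)\,(|\delta|-g\xi)^{\beta-1}. \tag{16}$$

Finally we integrate both terms by parts. Since $G(d)=0$, the only boundary terms are at the origin, and they cancel. With $x_+=\max(x,0)$, the result is

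$$\boxed{\begin{aligned}F(y)&=C\left[\int_0^d dz\left(-\frac{dG(z)}{dz}\right)S_z(\delta)+\int_0^\infty d\xi\,\frac{dG(i\xi)}{d\xi}\,(-\delta-g\xi)_+^\beta\right],\\ S_z(\delta)&=\frac{{\rm Im}\,(\delta+igz)^\beta}{\sin\pi\beta}.\end{aligned}} \tag{17}$$

The two weights are positive, and their integrals are $G(0)$ and $1-G(0)$. The all-order edge is thus a probability mixture of smeared edges with reduced width and sharp edges displaced downwards. Each component is non-negative and non-increasing in $\delta$, so $F$ is positive and decreasing for every width.

Without interference, i.e. for $G=1$, Eq. (16) becomes

$$F_0(y)=C\,\frac{{\rm Im}\,(y-1+igd)^\beta}{\sin\pi\beta}. \tag{18}$$

This is the edge (4) convolved with the usual soft-photon radiator. For $g\to0$, both $F$ and $F_0$ tend to $C(1-y)_+^\beta$. The constant $C$ is therefore fixed by on-shell decays, and is calculated in Sec. 4.2.

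#### 4.1.3 Checks

For $\alpha\to0$, Eq. (16) reduces to (4).

For $d\to0$, one has $G(i\xi)\propto\xi^{2\alpha/\pi}$ at small $\xi$. The exponent at $|\delta|\ll g$ then becomes $\beta+2\alpha/\pi=(2\alpha/\pi)(L-1)$. This is the exponent of Ref. [6] for a lepton pair, as it must be when the photons cannot resolve the slepton.

The Fourier and contour manipulations can be tested in momentum space. Take $\gamma>0$ and $\delta\gg g$. The real and virtual one-photon interference terms are

$$\begin{aligned}\Delta F&=\frac\alpha{2\pi}\int dc\,\frac g\pi\int\frac{dk}k\int d\omega\left[\frac{\Theta(-\delta-ak-2d\omega)}{\omega(\omega+k)}-\frac{\Theta(-\delta-2d\omega)}{\omega(\omega-k)}\right]\\&=\frac\alpha{2\pi}\int dc\,\frac g\pi\int\frac{dk}{k^2}\ln\frac{\delta\,(\delta+ak)}{(\delta+bk)(\delta+2dk)}\\&=-\frac\alpha{2\pi}\,\frac g{\pi\delta}\int dc\,\big[a\ln a-b\ln b-2d\ln2d\big].\end{aligned}$$

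The last bracket equals $\int_0^d dz\ln[(c^2-z^2)/(d^2-z^2)]$. This agrees with the expansion of (16).

### 4.2 Calculation in the single-pole approximation

For $g\to0$ at fixed $y<1$, production and decay are independent [14], and the scalar slepton decays isotropically. The variables $x_1$, $x_2$ and $w$ in (5) are then independent, and $w$ is uniformly distributed. To all orders,

$$F(y)=\left\langle\frac{\Theta(x_1x_2-y)}{x_1x_2}\right\rangle,\qquad\int_0^1dy\,y^NF(y)=\frac{\langle x_1^N\rangle\langle x_2^N\rangle}{N+1}. \tag{19}$$

At one loop, the normalized distribution of $x_i$ is $\delta(1-x)+[f_i(x)]_+$. Virtual corrections contribute only at $x=1$ and are fixed by the normalization. We therefore need only the real emission.

In this subsection $k$ denotes the photon four-momentum and $p=p_i$. Let $n=P$ for production and $n=q$ for decay, and put $A=p\cdot k$ and $B=Q\cdot k$. The amplitude contains

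$$\bar u(p)\left[J\cdot\epsilon^*+\frac{(\gamma\cdot\epsilon^*)(\gamma\cdot k)}{2A}\right],\qquad J=\frac pA-\frac QB,$$

where $\gamma\cdot k$ denotes contraction with the Dirac matrices.

Normalize the squared Born amplitude to $D_i$. The square of the first term then gives $-2(p\cdot n)J^2$, the cross terms give $-2BJ^2$, and the square of the second term gives $2n\cdot k/A$. Momentum conservation implies $2(p\cdot n+B)=D_i$ and $2n\cdot k=(1-x)D_i$, so that

$$\frac{|\mathcal M|^2}{|\mathcal M_0|^2}=e^2\left[\frac{xD_i}{AB}-\frac{m^2}{B^2}-\frac{m_l^2}{A^2}+\frac{1-x}A\right]. \tag{20}$$

We have kept the one lepton mass term that survives integration. For the decay, (20) agrees with the abelian version of Eq. (2.2) of Ref. [3].

The ratio of three-body to two-body phase space is $dx\,dA/8\pi^2$. Define $\kappa_1=D_1/m^2$, $\kappa_2=-D_2/m^2$ and $B_0=(1-x)D_i/2$. Then $B=B_0-A$ for production and $B=B_0+A$ for decay, and

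$$\frac{(1-x)m_l^2}{2x}\le A\le\frac{xD_iB_0}{m^2(1+\kappa_ix)}.$$

At the upper limit $B=B_0/(1+\kappa_ix)$. The second and third terms of (20) each integrate to $-2x/(1-x)$. After partial fractioning the first term, we find

$$f_i(x)=\frac\alpha{2\pi}\left[\frac{1+x^2}{1-x}\,(L_i+2\ln x)-\frac{4x}{1-x}-(1-x)\ln(1+\kappa_ix)\right]. \tag{21}$$

By (19), each stage adds $\int_y^1dx\,f_i\,(1-x)/x-\int_0^ydx\,f_i$ to $F$. Using $L_1+L_2=2L$, we obtain for $y\gg m_lm/D_i$

$$F^{(1)}(y)=1+\frac\alpha{2\pi}\big[2\varphi(y)+T(y,\kappa_1)+T(y,\kappa_2)\big], \tag{22}$$

where

$$\begin{aligned}\varphi(y)={}&L\left[2\ln(1-y)-\ln y+y+\tfrac12\right]-4\ln(1-y)-\ln^2y+2y\ln y\\&-2y-\tfrac92+\tfrac{2\pi^2}3-4\,{\rm Li}_2(1-y),\\T(y,\kappa)={}&{\rm Li}_2(-\kappa)-{\rm Li}_2(-\kappa y)+\frac{(1+\kappa)\ln(1+\kappa)-(1+\kappa y)\ln(1+\kappa y)}\kappa\\&-1+y+h(\kappa),\\h(\kappa)={}&\frac{(1+\kappa)^2}{2\kappa^2}\ln(1+\kappa)-\frac1{2\kappa}-\frac34.\end{aligned}$$

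This can be verified from the two conditions $-y\,dF^{(1)}/dy=f_1+f_2$ and $\int_0^1F^{(1)}dy=1$.

For $y\to1$, Eq. (22) tends to $C+\beta\ln(1-y)$. It reproduces the exponent (8), and gives

$$C=1+\frac\alpha{2\pi}\left[3L-13+\frac{4\pi^2}3+h(\kappa_1)+h(\kappa_2)\right]+O(\alpha^2). \tag{23}$$

The two calculations can be combined by adding

$$(1-y)_+^\beta\left[F^{(1)}(y)-C-\beta\ln(1-y)\right]$$

to (17), with $C$ truncated at $O(\alpha)$. The added term is power suppressed at the edge, and the sum is correct to $O(\alpha)$ in the bulk.

### 4.3 Recombination of collinear photons

For electrons we follow Ref. [1] and add to the lepton momentum all photons within an angle $\Delta\theta$ of the lepton. We measure this angle in the $\tilde\chi_2^0$ rest frame and assume $m_l^2/M_e^2\ll\Delta\theta^2\ll\lambda$. At the edge, the slepton rest frame is reached by a boost along the lepton axis. The cone angles in that frame therefore satisfy $\theta_1\theta_2=\Delta\theta^2$.

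Energetic photons inside a cone are neutral. They change neither the eikonal current of the final electron nor the measured mass, and contribute only to $H$. Soft photons inside a cone no longer enter $K$, so that their real and virtual terms in the first line of (10) cancel. The interference has weight $O(\Delta\theta^2)$ in the cones and is unchanged.

Hence (17) holds with the same $G$. The exponents $\beta_i$ follow by integrating $j_i^2$ outside the cones, which gives $\beta_i=(\alpha/\pi)[\ln(4/\theta_i^2)-1]$.

To find $C$, we drop the $m_l^2$ term in (20) and raise the lower limit of $A$ to $x(1-x)D_i^2\theta_i^2/8m^2$. In (21), this replaces $L_i+2\ln x$ by $\ln(4/\theta_i^2)$ and $4x$ by $2x$. Thus

$$\beta=\frac{2\alpha}\pi\left[\ln\frac4{\Delta\theta^2}-1\right],\qquad C=1+\frac\alpha{2\pi}\left[3\ln\frac4{\Delta\theta^2}-4+h(\kappa_1)+h(\kappa_2)\right]+O(\alpha^2). \tag{24}$$

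## 5 Size of the interference between production and decay

We now compare (17) with the elementary formula (18). Assume $0<\beta\le\frac12$, and define

$$\bar G=\frac1d\int_0^d dz\,G(z)=\int_0^d dz\,\frac zd\left(-\frac{dG}{dz}\right).$$

We first show that, for every $\delta$ and $0\le z\le d$,

$$\frac zd\le\frac{S_z(\delta)}{S_d(\delta)}\le2-\frac zd. \tag{25}$$

Write $\delta+igz=\rho_ze^{i\vartheta_z}$, so that $S_z\propto\rho_z^\beta\sin\beta\vartheta_z$.

For $\delta\ge0$, we have $S_0=0$. The derivative $\partial_zS_z\propto\rho_z^{\beta-1}\cos[(1-\beta)\vartheta_z]$ is positive and decreasing in $z$. Hence $S_z$ is increasing and concave, and the ratio lies between $z/d$ and 1.

For $\delta<0$, we have $\pi/2<\vartheta_d\le\vartheta_z\le\pi$ and $z/d\le\rho_z/\rho_d\le1$. The sine increases on $[0,\beta\pi]$, so the ratio is at least $(z/d)^\beta\ge z/d$. Since $\sin x/x$ decreases, the ratio is at most $\vartheta_z/\vartheta_d$. The angle $\vartheta_z=\pi-\arctan(gz/|\delta|)$ is convex in $z$, and therefore

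$$\vartheta_z\le\frac zd\,\vartheta_d+\Big(1-\frac zd\Big)\pi\le\Big(2-\frac zd\Big)\vartheta_d.$$

This proves (25).

The sharp components of (17) lie between 0 and $S_0$, and $S_0\le2S_d$ by (25). Averaging with the weights in (17) gives $\bar G\le F/F_0\le2-\bar G$. Thus, for all $\delta$ and $g$,

$$\left|\frac F{F_0}-1\right|\le1-\bar G\le\frac{2\alpha}\pi\left[1+\ln\frac{r+1}{2d}\right]. \tag{26}$$

The second inequality follows from $1-G\le-\ln G$ and $c^2-z^2\le c^2$, together with the concavity of $\ln c$ and

$$\int_0^d dz\,\ln(d^2-z^2)=2d\,(\ln2d-1).$$

The first inequality is sharp. For $\delta/g\to+\infty$ one has $S_z/S_d\to z/d$, and so $F/F_0\to\bar G$. The interference therefore suppresses the tail above the edge by exactly the factor $\bar G$. The bound contains neither the lepton mass nor the width, so no large logarithms build up in the interference at any order.

## 6 Numerical results and discussion

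The numbers in this section are direct evaluations of the closed formulae, with the parameters of Appendix A.

At the nominal endpoint, (18) gives

$$F_0(1)=\frac{C\,(gd)^\beta}{2\cos(\pi\beta/2)}, \tag{27}$$

whereas its one-loop truncation is $\frac12[C+\beta\ln(gd)]$. The truncation becomes negative for a sufficiently narrow slepton.

The distribution in $M$ is proportional to $\sqrt y\,F$. Put $u=1-y$. For $gd\ll u\ll1$ and small $\beta$, Eq. (18) gives $F_0\simeq Cu^\beta[1-gd/(\pi u)]$. The maximum then satisfies $\beta/u+gd/(\pi u^2)=\frac12$, so that

$$M_e-M_{\rm peak}\simeq\frac{M_e}2\left[\beta+\sqrt{\beta^2+2gd/\pi}\right]. \tag{28}$$

This estimate has relative corrections of order $u$, about 10% in the examples below.

| final state | $\beta$ | $C$ | $F_0(1)$, one loop | $F_0(1)$, all orders | bound (26) | $M_e-M_{\rm peak}$ [GeV] |
|---|---|---|---|---|---|---|
| $e^+e^-$, $\Delta\theta=1^\circ$ | 0.0394 | 1.028 | 0.386 | 0.398 | 0.74% | 3.4 |
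| $\mu^+\mu^-$ | 0.0519 | 1.046 | 0.354 | 0.374 | 0.74% | 4.3 |
| $\tau^+\tau^-$ | 0.0261 | 1.027 | 0.408 | 0.416 | 1.44% | 2.2 |

*Table 2: Results for the SPS1a masses with $\Gamma_{\tilde l}=0.2$ GeV. The tree-level value of $F(1)$ is $1/2$. The constant $C$ is taken at one loop.*

Table 2 leads to three observations.

- Terms beyond one loop raise the distribution at the endpoint by about 3%, 6% and 2% for electrons, muons and taus. For electrons and muons this is several times the largest possible interference effect.

- The peak shifts are in rough agreement with the one-loop findings of Ref. [1]: about 4 GeV for electrons, somewhat more for muons, and about 2 GeV for taus. They are governed mainly by $\beta M_e$.

- Although the peak moves by several GeV, the distribution still falls at $M_e$ on the scale $M_e\,gd/2$, which is about 56 MeV for electrons and muons. Equation (18) describes this fall with only three unknowns: $M_e$, $gd$ and the normalization. It can serve as a fitting function before detector effects are included.

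## 7 Summary and conclusions

We have extended the one-loop calculation of the dilepton edge [1] to all orders in photon emission and exchange. At leading power in the slepton width, the line shape is given by (17) with the elementary function (12). It sums all logarithms of the width together with the complete soft interference between production and decay, both for bare and for recombined leptons. The interference obeys the sharp bound (26), which controls the simple formula (18) uniformly across the edge. For bare leptons, (22) gives the one-loop distribution in the bulk without numerical integration.

Several effects remain outside this calculation. The constant $C$, which does not affect the shape at the edge, has been evaluated only to one loop. Pair emission, soft vacuum polarization and power corrections are omitted. We have not treated the degenerate case $m^2=m_1m_2$, nor spectra that allow only three-body decays. The derivation relies on abelian exponentiation, so the corresponding QCD resummation for the gluino cascade of Ref. [5] is not solved here.

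## Appendix A: Parameters

We use $\alpha=1/137.036$, $m_\mu=105.658$ MeV, $m_\tau=1.777$ GeV and the masses of Table 1. The width $\Gamma_{\tilde l}=0.2$ GeV is an illustrative input for all three flavors. It does not enter $\beta$, $C$ or the bound (26). The derived quantities are:

| slepton | $M_e$ [GeV] | $r_1$ | $r_2$ | $\kappa_1$ | $\kappa_2$ | $gd$ |
|---|---|---|---|---|---|---|
| $\tilde e_1,\ \tilde\mu_1$ | 76.8 | 1.881 | 0.833 | 0.532 | −0.546 | $1.47\times10^{-3}$ |
| $\tilde\tau_1$ | 80.2 | 1.310 | 1.097 | 0.763 | −0.477 | $3.2\times10^{-4}$ |
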